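\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Up to subdivision, every stacking tree occurs in a vertex figure
of a neighborly 4-polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1973, {\sc Altshuler} and {\sc Steinberg} \cite{AS73} asked whether
every stacked $3$-polytope is a vertex figure of a neighborly
$4$-polytope. We prove this for all stacked polytopes whose stacking tree
is a caterpillar, among them infinitely many that are neither Hamiltonian
nor inscribable. Moreover, every tree of maximum degree at most four
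becomes the stacking tree of such a vertex figure once at most a third of
its edges are subdivided.

We do not settle the question in full. We show instead that a positive
answer cannot come from the usual realizations of stacked polytopes by low
caps, already for a polytope with $29$ vertices.
\end{abstract}

\section{Introduction}

A $4$-polytope is \emph{neighborly} if any two of its vertices span an
edge. This paper concerns the $3$-polytopes that occur as vertex figures
of such polytopes. By an observation of {\sc Perles} (see \cite{AS73}),
they are all {\bf stacked}: they arise from a tetrahedron by repeatedly
erecting a pyramid over a facet. The tetrahedra used in this process are
the nodes of the {\bf stacking tree}, two of them being adjacent if they
share a triangle. Every node has degree at most four.

{\sc Altshuler} and {\sc Steinberg} \cite[Problem~1]{AS73} asked whether,
conversely, each combinatorial type of stacked $3$-polytope occurs, and
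{\sc Bokowski} and {\sc Shemer} \cite{BS87} extended the question to higher
dimensions. The published evidence that we know of comes from
enumeration. The strongest is due to {\sc Miyata} and {\sc Padrol}
\cite{MP15}, who verified the analogous statement for oriented matroids
when the vertex figure has at most $11$ vertices.

Our main result has no restriction on size. Recall that a
{\bf caterpillar} is a tree that contains a path to which all other nodes
are adjacent.

\begin{thm}\label{thm.main}
\begin{enumerate}
\item[(a)] Every stacked $3$-polytope whose stacking tree is a caterpillar
is combinatorially equivalent to a vertex figure of a neighborly
$4$-polytope.
\item[(b)] Let $T$ be a rooted tree of maximum degree at most four, in
which every node of degree four other than the root has a child of degree
at most two. Then $T$ is the stacking tree of a vertex figure of a
neighborly $4$-polytope.
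\end{enumerate}
\end{thm}

The point of both parts is that they allow nodes of degree four. By a
theorem of {\sc Gonska} and {\sc Ziegler} \cite{GZ13}, a stacked polytope
can be inscribed in a sphere exactly if it has no such node. For an
example, take a path of $t\ge2$ tetrahedra and stack on each of its $2t+2$
boundary triangles. Part (a) applies to the result, which is not even
Hamiltonian: the new vertices are pairwise non-adjacent and outnumber the
$t+3$ old ones. Part (b) covers the $20$-vertex polytope obtained from a
tetrahedron by two rounds of stacking on all facets. It also shows that no
topological type of tree is excluded.

\begin{cor}\label{cor.trees}
Let $T$ be a tree of maximum degree at most four with $m\ge2$ nodes. After
subdividing at most $(m-2)/3$ of its edges, once each, $T$ is the stacking
tree of a vertex figure of a neighborly $4$-polytope. If $m\le19$, no
subdivision is needed.
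\end{cor}

These results fall short of an answer to the question of {\sc Altshuler}
and {\sc Steinberg}. Part (b) realizes some polytope with a given tree,
not each of them, and it does not reach large complete trees. For the
latter we find a geometric restriction that any realization must obey.

\medskip
Section \ref{sec.facts} recalls \emph{universal edges}, along which all
new vertices will be placed. Section \ref{sec.real} reduces
Theorem~\ref{thm.main} to a single combinatorial move, and realizes this
move by a two-vertex variant of {\sc Shemer}'s sewing construction.
Section \ref{sec.flat} proves the restriction (Theorem~\ref{thm.flat}).

\section{Some facts on neighborly 4-polytopes}\label{sec.facts}

We represent the vertices of a $4$-polytope $P$ by vectors in $\R^5$, each
defined up to a positive factor, and write $pq$, $pqr$, \dots\ for sets of
vertices. Such a set is a {\bf face} if some linear form vanishes on it
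and is positive on all other vertices; we say that the form {\bf exposes}
the face. The {\bf vertex figure} $P/v$ is given by the images of the
remaining vertices in $\R^5/\langle v\rangle$. Its faces correspond to the
faces of $P$ that contain $v$.

\medskip
Let $P$ be neighborly. Any five of its vertices are linearly independent,
since one side of a linear dependence would consist of at most two
vertices, and so be a face. Any five or more vertices therefore span a
neighborly $4$-polytope again. In particular, deleting a vertex $r\ne v$
from $P$ replaces $P/v$ by the convex hull of its other vertices. If $r$
has degree three in $P/v$, this removes a leaf from the stacking tree.

\medskip
For an edge $pq$, scale the other vertices so that their images in
$\R^5/\langle p,q\rangle$ lie in an affine plane~$E$ that avoids the
origin. We call their convex hull the {\bf polygon of $pq$}. Its edges
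$st$ correspond to the facets $pqst$ of $P$. Following {\sc Shemer}
\cite{Sh82}, the edge $pq$ is {\bf universal} if $pqr$ is a face for every
other vertex~$r$, that is, if all the images are vertices of the polygon.

\begin{obs}\label{obs.facet}
If $pq$ and $st$ are disjoint universal edges, then $st$ is an edge of the
polygon of $pq$.
\end{obs}

\begin{proof}
Otherwise the hyperplane spanned by $p,q,s,t$ separates two vertices
$a,b$, and some positive combination of $a$ and $b$ equals
$\lambda_pp+\lambda_qq+\lambda_ss+\lambda_tt$. A form exposing $qst$ shows
that $\lambda_p>0$, and likewise the other coefficients are positive. A
form exposing $ab$ now gives a contradiction.
\end{proof}

\section{Realizing the vertex figures}\label{sec.real}

\subsection{Shemer's sewing}

A point of $E$ is {\bf beyond} an edge of a polygon if the line through
the edge strictly separates it from the interior of the polygon, and
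{\bf beneath} the edge if it lies strictly on the same side. Suppose that
$pq$ is universal and that the image of $a\in\R^5$ is a point of $E$ beyond
one edge of the polygon of $pq$ and beneath all others. For small $\e>0$,
adding the vertex $p+q-\e a$ then preserves neighborliness. This is a form
of the sewing construction of {\sc Shemer} \cite{Sh82}; see {\sc Padrol}
\cite{Pa13} for its extensions.

We will add two vertices near $pq$ at once, and let them use different
edges of the polygon. This makes it possible to stack on \emph{both}
triangles of $P/v$ that contain $pq$, and still keep a universal edge at
each of the two new vertices.

\subsection{The structure of grown polytopes}

A {\bf marking} of a stacked $3$-polytope is a set of pairwise disjoint
edges $pr$, each with a distinguished endpoint $r$ of degree three. The
tetrahedron containing $r$ is a {\bf marked leaf}, and $p$ is its
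{\bf anchor}.

Let $Q_0$ be the tetrahedron $1234$ with vertices $r_1,r_2,r_3,r_4$ stacked
on the triangles $123$, $124$, $134$, $234$, respectively, and with the
marked edges $1r_1$, $2r_2$, $3r_3$, $4r_4$. Given a marked edge $pr$, let
$k$ and $k'$ be the other two neighbors of $r$, named in either order. To
{\bf grow} at $pr$ means to
\begin{enumerate}
\item stack a vertex $s$ on $rkk'$, and then a vertex $s'$ on $skk'$;
\item stack a vertex $y$ on $prk$, and a vertex $z$ on $prk'$;
\item replace the marked edge $pr$ by $py$, $rz$ and $ss'$.
\end{enumerate}
The result is again a marking, because no two vertices of degree three are
adjacent. In the stacking tree, rooted at $1234$, the marked leaf has
become a node with three children. Two of them are marked leaves, and the
third has a marked leaf as its only child.

Call a stacked polytope {\bf grown} if it arises from $Q_0$ by growing
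finitely often and then successively deleting some vertices of degree
three.

\begin{prop}\label{prop.grown}
Every polytope as in Theorem \ref{thm.main}(a) is grown, and every tree as
in Theorem \ref{thm.main}(b) is the stacking tree of a grown polytope.
\end{prop}

\begin{proof}
In both cases it is enough to produce the desired tetrahedra as a subtree,
since all others can be removed leaf by leaf.

(a) Let $\tau_0,\dots,\tau_m$ be the tetrahedra on the path of the
caterpillar. Identify $\tau_0$ with $1234$, so that $\tau_1$ becomes a
marked leaf. We maintain the property that, for $1\le i<m$, the anchor
of~$\tau_i$ belongs to~$\tau_{i+1}$. For $i=1$ this is a matter of
labeling $\tau_0$. Now grow at the marked edge $pr$ of $\tau_i$. This
provides $\tau_i$ with all four neighbors. Since $\tau_{i+1}$ contains $p$
and $r$, it is one of the new marked leaves, and by choosing the order of
$k$ and $k'$ we can make either $p$ or $r$ its anchor. At least one of
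these belongs to $\tau_{i+2}$, which omits only one vertex of $\tau_{i+1}$.

(b) Send the root of $T$ to $1234$ and its children to marked leaves.
Whenever a node has been sent to a marked leaf, grow there. If the node
has three children, send one of degree at most two to the unmarked child,
and the child of that one, if any, to the marked leaf below. Send the
remaining children, of which there are at most two, to the other two new
marked leaves.
\end{proof}

\subsection{An outline of the construction}

Fix a vertex $v$. We build a sequence of neighborly polytopes $P$, each
with a set $M$ of pairwise disjoint universal edges that avoid $v$. One
step of the construction runs as follows.
\begin{enumerate}
\item Pick $pq\in M$, and let $A\subset E$ be its polygon. Choose a line
$L\subset E$ that misses $A$, and distinct points $\bar a,\bar b\in L$,
each beyond one edge of $A$ and beneath all the others. Let $a,b\in\R^5$
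be preimages of $\bar a,\bar b$.
\item Choose $0<\delta<1$ so small that
\[
  \bar a'=\frac{\bar a-\delta\bar b}{1-\delta}
  \qquad\text{and}\qquad
  \bar b'=\frac{\bar b-\delta\bar a}{1-\delta}
\]
are beyond and beneath the same edges as $\bar a$ and $\bar b$,
respectively. The four points lie on $L$ in the order
$\bar a',\bar a,\bar b,\bar b'$.
\item For sufficiently small $\e>0$, let $P'$ be spanned by the vertices
of $P$ and
\begin{equation}\label{eq.yz}
  y=p+\delta q-\e a,\qquad z=q+\delta p-\e b .
\end{equation}
Replace $pq$ in $M$ by $py$ and $qz$.
\end{enumerate}
Two different choices in Step 1 will together carry out one growing move
in the vertex figure.

\subsection{How to sew two vertices at once}

\begin{lem}\label{lem.sew}
For small $\e>0$, the following hold.
\begin{enumerate}
\item[(a)] Every face of $P$ that does not contain both $p$ and $q$ is a
face of $P'$.
\item[(b)] $P'$ is neighborly, and its edges $py$ and $qz$ are universal.
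\item[(c)] Let $st$ be an edge of $A$. If $\bar a$ and $\bar b$ are both
beneath $st$, then $pyst$, $yzst$ and $qzst$ are facets of~$P'$. If only
$\bar a$ is beneath $st$, then $pyst$ and $qyst$ are facets. If only
$\bar b$ is, then $pzst$ and $qzst$ are facets.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A form exposing such a face is positive on $p+\delta q$ and on
$q+\delta p$, and hence on $y$ and $z$.

(b) Consider a pair from $\{p,q,y,z\}$. As $\e\to0$, its span tends to
$\langle p,q\rangle$. Identify the quotient by this span with a fixed
complement of $\langle p,q\rangle$. The images of the vertices outside
$\{p,q,y,z\}$ then tend to the vertices of $A$. By \eqref{eq.yz}, the
images of the two remaining vertices, divided by $\e$, tend to positive
multiples of the vectors in the last column below.
\[
\begin{array}{c|ll|l}
\text{pair} & \multicolumn{2}{c|}{\text{modulo the pair}} & \text{limits}\\ \hline
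pq & y\equiv-\e a, & z\equiv-\e b & -\bar a,\ -\bar b\\
py & \delta q\equiv\e a, & \delta z\equiv\e(a-\delta b) & \phantom{-}\bar a,\ \phantom{-}\bar a'\\
qy & p\equiv\e a, & z\equiv-\e(b-\delta a) & \phantom{-}\bar a,\ -\bar b'\\
yz & (1-\delta^2)p\equiv\e(a-\delta b), & (1-\delta^2)q\equiv\e(b-\delta a)
   & \phantom{-}\bar a',\ \phantom{-}\bar b'
\end{array}
\]
The pairs $qz$ and $pz$ are symmetric to $py$ and $qy$.

A pair is an edge for small $\e$ if some linear form is positive on $A$
and on the two limits. Linear forms on the quotient are the same as affine
functions on $E$. For $py$ and $yz$, take the constant function~$1$. For
$pq$, take a function that strictly separates $A$ from the segment
$[\bar a,\bar b]\subset L$. For $qy$, take one that strictly separates
$\conv(A\cup\{\bar a\})$ from $\bar b'$; it exists because this polygon
meets $L$ only in $\bar a$.

Next consider $\conv(A\cup\{\bar a,\bar a'\})$. All edges of $A$ but one
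are edges of this polygon, and so is $[\bar a,\bar a']$, because $L$
misses $A$. Thus $\bar a$, $\bar a'$ and all vertices of $A$ are vertices
of it. This property is stable under perturbation, so $py$ is universal,
and by symmetry so is $qz$. In particular, $yr$ and $zr$ are edges for
every vertex $r\notin\{p,q,y,z\}$. The remaining pairs are edges by (a).

(c) Take an affine function on $E$ that vanishes on $st$ and is positive
on the rest of $A$. In each listed case it is positive on both limits that
belong to the pair in question. For small $\e$, a nearby form therefore
exposes the set consisting of this pair, $s$ and $t$.
\end{proof}

\begin{lem}\label{lem.moves}
Let $pq\in M$, and let $pqk$ and $pqk'$ be the triangles of $P/v$ that
contain $pq$. Step 1 can be carried out so that the other edges of $M$
remain universal and $P'/v$ arises from $P/v$
\begin{enumerate}
\item[(i)] by stacking $y$ on $pqk$ and $z$ on $pqk'$.
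\end{enumerate}
If $P$ is not a simplex, the same holds with (i) replaced by
\begin{enumerate}
\item[(ii)] subdividing the edge $pq$ into the path $p,y,z,q$, and joining
$y$ and $z$ to $k$ and $k'$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $pq$ is universal, $v$ is a vertex of $A$, and its neighbors there
are $k$ and $k'$. By Lemma~\ref{lem.sew}(a), all triangles of $P/v$ except
$pqk$ and $pqk'$ survive in $P'/v$.

(i) Let $L_0$ be a line that meets $A$ only in $v$. Close to $v$, the
points of $L_0$ on one side of $v$ are beyond $vk'$ only, and those on the
other side are beyond $vk$ only. Translate $L_0$ slightly away from $A$ to
obtain~$L$, with $\bar a$ beyond $vk'$ only and $\bar b$ beyond $vk$ only.
By Lemma~\ref{lem.sew}(c), the triangles $pyk$, $qyk$, $pzk'$ and $qzk'$
belong to $P'/v$. Together with the surviving triangles they form a disc
that contains all vertices and is bounded by the cycle $p,y,q,z$. The line
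$L_0$ separates $\bar a$ and $\bar b$ from the vertices of $A$ other
than~$v$, so it yields a form exposing $pqv$ in $P'$. The two remaining
triangles are therefore $pqy$ and $pqz$.

(ii) The edges of $A$ that avoid $v$ form a path of length at least two.
As the edges of $M$ are disjoint, this path has an edge $e\notin M$. Let
$L$ be parallel to $e$ and just outside $A$, and take $\bar a,\bar b$ near
the midpoint of $e$. Both points are beneath $vk$ and $vk'$, so
Lemma~\ref{lem.sew}(c) supplies the six triangles of the subdivision.

Finally, let $st\in M\setminus\{pq\}$. By Observation~\ref{obs.facet} it
is an edge of $A$, and in both cases $\bar a$ and $\bar b$ are beneath it.
Thus $pyst$ and $qzst$ are facets of $P'$, which makes $str$ a face for
$r\in\{p,q,y,z\}$. For all other $r$, use Lemma~\ref{lem.sew}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Start with the simplex $v1234$ and $M=\{12,34\}$. Two applications of
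Lemma~\ref{lem.moves}(i) give a neighborly polytope whose vertex figure is
$Q_0$, and for which $M$ is the marking of $Q_0$.

Suppose that a marked polytope is realized in this way, and let $pr$ be a
marked edge. Subdivide it by Lemma~\ref{lem.moves}(ii), and rename the
vertices of the resulting path $p,r,s,s'$. Because the old vertex $r$, now
called $s'$, has degree three, the outcome is combinatorially the same as
part 1 of the growing move. The set $M$ now contains $pr$ and $ss'$.
Applying Lemma~\ref{lem.moves}(i) to $pr$ completes the move, and $M$ is
the new marking.

Deleting vertices preserves neighborliness, so every grown polytope is a
vertex figure of a neighborly $4$-polytope. Proposition~\ref{prop.grown}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.trees}]
Root $T$ anywhere, and call a node \emph{bad} if it violates the hypothesis
of Theorem~\ref{thm.main}(b). There are at most $(m-2)/3$ nodes of degree
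four. Subdividing the edge from each bad node to one of its children
proves the first claim.

Now suppose that there is a bad node for every choice of the root. For
some root, take a bad node~$u$ at maximal distance from it. Let $u'$ be
bad for the root $u$. Then $u'$ is not a descendant of $u$ in the first
rooting, since it would have been bad there as well. Hence each of $u$ and
$u'$ has three neighbors of degree at least three that lead away from the
other. This accounts for $2(1+3+6)=20$ nodes.
\end{proof}

\section{A proof that low caps are not enough}\label{sec.flat}

From now on, $Q\subset\R^3$ is an actual vertex figure of a neighborly
$4$-polytope, not just its combinatorial type. By
Section~\ref{sec.facts}, its vertices are in general position and any six
of them span a stacked polytope. In particular, no six of them span an
octahedron.

Let $\tau$ be a tetrahedron of degree four in the stacking tree. For a
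vertex $i$ of $\tau$, let $i^*$ be the fourth vertex of the neighbor of
$\tau$ across the triangle opposite to $i$. A {\bf crown} is such a
tetrahedron together with one of its triangles, the {\bf base}. The
remaining vertex $a$ of $\tau$ is the {\bf apex}, and the vertices of $Q$
that the base plane strictly separates from $a$ are {\bf outer}. The crown
is {\bf flat} if none of the three planes through $a$, $i$ and $i^*$, for
$i$ in the base, separates two outer vertices.

\begin{thm}\label{thm.flat}
Let $C$ be a subtree of the stacking tree of $Q$ with $t$ tetrahedra. Of
the $2t+2$ triangles that bound their union, at most $t+3$ are bases of
flat crowns outside $C$.
\end{thm}

We will assign to each flat crown a vertex of its base, and show that no
vertex is used twice. The final count is modeled on the one by which
{\sc Steinitz} found non-inscribable polytopes (see \cite{GZ13}).

\medskip
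Fix a vertex $x$ of $Q$. Send a plane that meets $Q$ only in $x$ to
infinity, so that $x$ becomes the upward direction. The neighbors of $x$
then project vertically to the vertices of a convex polygon. For two
chords between neighbors whose projections cross, write $pq\prec rs$
{\bf at $x$} if $pq$ passes below $rs$. This happens exactly if $rs$ meets
the triangle $xpq$. Hence an edge of $Q$ passes below every chord that it
crosses.

\begin{obs}\label{obs.six}
Among the chords spanned by six neighbors of $x$, there are no three with
pairwise disjoint endpoints such that each of them passes above one chord
and below another. In particular, the three long diagonals of a hexagon
are linearly ordered by $\prec$.
\end{obs}

\begin{proof}
A chord that passes above one chord and below another is not an edge of
the convex hull of the six points. This hull is simplicial and has twelve
edges, so three disjoint non-edges would make it an octahedron.
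\end{proof}

\begin{lem}\label{lem.corner}
The base vertices of a flat crown with apex $a$ can be named $x,w,w'$ in
such a way that, with $y=(w')^*$ and $z=w^*$, we have $yw'\prec zw$ at $x$,
and
\begin{equation}\label{eq.pierce}
  ao\;\prec\;yw'\;\prec\;zo
  \qquad\text{for every outer neighbor $o$ of $x$.}
\end{equation}
\end{lem}

\begin{proof}
Write $\tau=ijkl$. At $i$, the chords $jj^*$, $kk^*$ and $ll^*$ are the
long diagonals of a hexagon, so one of them is the lowest. Use barycentric
coordinates with respect to $\tau$. Those of $k^*$ and $l^*$ at $i$ and $j$
are positive. If $kk^*\prec ll^*$ at $i$, then $ll^*$ meets the triangle
$ikk^*$, and comparing the coordinates of the common point gives
\[
  l^*_i/l^*_j\;>\;k^*_i/k^*_j .
\]
This cannot also hold with $i$ and $j$ exchanged. Consequently no chord
$kk^*$ is the lowest at two vertices of~$\tau$. There are four vertices
and four chords, so $aa^*$ is the lowest at some base vertex $x$. Name the
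other two base vertices so that $aa^*\prec yw'\prec zw$ at $x$.

Around $x$ we meet $w,y,a,z,w'$ in this order, and then the outer
neighbors. The outer vertex $a^*$ lies below the plane $ayw'$. By flatness
so does every outer neighbor $o$, which means that $ao\prec yw'$.

Let $\Pi$ be the plane $yzw'$. The vertex $w$ lies above $\Pi$, because
$yw'\prec zw$. The vertex $a$ lies below~$\Pi$, because the edge $aw'$
passes below $yz$. The edge $ww'$ passes below $ao$, so $o$ must lie above
$\Pi$. This is the relation $yw'\prec zo$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.flat}]
Keep the notation of Lemma~\ref{lem.corner}. Let $y,a,z,w',p,q$ occur in
this order around $x$, where $p$ is outer, and $q$ is outer or equal to
$w$. Then $ap\prec yw'\prec zq$, and these chords are the long diagonals of
a hexagon. By Observation~\ref{obs.six},
\begin{equation}\label{eq.order}
  ap\;\prec\;zq .
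\end{equation}

The tetrahedra of $C$ have $t+3$ vertices. It therefore suffices to show
that Lemma~\ref{lem.corner} cannot give the same vertex $x$ for two flat
crowns outside $C$ that are based on different boundary triangles. Suppose
that it does, and use capital letters $W,Y,A,Z,W'$ for the second crown.
The vertices $Y,A,Z$ are outer for the first crown, and $y,a,z$ are outer
for the second. Around $x$, the two crowns occupy arcs that have at most
endpoints in common. There are two cases.

\medskip\noindent{\em The cyclic order is $y,a,z,Z,A,Y$.}
For the first crown, \eqref{eq.order} gives $aZ\prec zA$. For the second
it gives $Az\prec Za$, a contradiction.

\medskip\noindent{\em The cyclic order is $y,a,z,w',Y,A,Z,W'$.}
Here $w'$ is outer for the second crown or equal to $W$. For the second
crown, \eqref{eq.order} gives $Ay\prec Za$ and $Az\prec Zw'$. Together
with \eqref{eq.pierce} for the first crown, we obtain
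\[
  yA\;\prec\;aZ\;\prec\;yw'\;\prec\;zA\;\prec\;w'Z .
\]
All five chords are spanned by the six points $y,a,z,w',A,Z$, and the
three in the middle have pairwise disjoint endpoints. This contradicts
Observation~\ref{obs.six}.
\end{proof}

\begin{rem}
Start from a stacked polytope with $t\ge2$ tetrahedra and perform two
rounds of stacking on all facets; for $t=2$ the result has $29$ vertices.
The usual way to realize it is to choose generic interior points of the
original facets and lift them slightly. As the heights tend to zero, the
planes through $a,i,i^*$ tend to the base planes, so all $2t+2$ crowns
become flat. By Theorem~\ref{thm.flat}, no realization in which all these
crowns are flat is a vertex figure of a neighborly $4$-polytope: at least
$t-1$ of them must fail to be flat. We do not know whether crowns that are
not flat can always be arranged consistently, and leave this open together
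with the question of {\sc Altshuler} and {\sc Steinberg}.
\end{rem}

\end{document}
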